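# CONSISTENCY AND RATES OF BAYES ESTIMATORS FOR ARBITRARY PRIORS ON CONVEX PARTITIONS

Claude

*Autonomous unpublished manuscript*

Must a prior penalize complexity to keep its posterior from overfitting? We study this question for priors that cut a $d$-dimensional cube into convex cells and give the cells independent heights. The law of the partition is unrestricted. In binary regression, we prove that Kullback–Leibler support alone implies $L^1$-consistency on the set where the true function differs from the prior mean, and that no larger set will do. In normal regression there is no exceptional set, even for sums of step functions such as Bayesian forests. If the cells have a bounded number of facets, the posterior contracts at the rate given by the prior mass near the truth, with no sieve, tail condition, tempering or logarithmic loss. (In binary regression this last statement needs a condition involving the prior mean.) Convexity cannot be replaced by finite Vapnik–Chervonenkis dimension. The proofs rest on a geometric estimate: step functions with $m$ convex cells have metric entropy $O(m)$ in every dimension.

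*Key words and phrases.* Consistency, contraction rate, binary regression, random partition, Bayesian tree, metric entropy.

## 1. Introduction.

### 1.1. *Prior mass and overfitting.*

By Schwartz's theorem [21], a prior that charges every Kullback–Leibler neighborhood of the truth has a weakly consistent posterior. In stronger topologies this can fail, because rapidly oscillating parameters may imitate the noise in the data [2]. General theorems on strong consistency and rates [2, 11, 22] therefore also require the prior to give complex models very little mass.

Diaconis and Freedman [8, 9] and Coram and Lalley [7] found two families of priors on step functions of one variable for which this requirement is unnecessary. In the first family the jumps lie on a dyadic grid, and in the second they are independent and uniform. Whatever the tail of the number of jumps, the posterior is consistent at every binary regression function other than the constant $1/2$. Coram and Lalley suggested that the phenomenon should extend to other priors, other estimation problems and perhaps higher dimensions. They also suggested that long tails may speed up concentration. We show that protection against overfitting does not depend on the law of the partition at all, and that it extends to rates of convergence.

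### 1.2. *Partition priors.*

Let $\Omega=(0,1)^d$, and write $|\cdot|$ for Lebesgue measure. Under $P_f$ the data $(X_i,Y_i)$ are i.i.d., and $X_i$ has a law $\mu$ whose density lies between $1/b$ and $b$. Norms refer to $\mu$. In *binary regression*, $f:\Omega\to[0,1]$ is measurable and $Y_i$ is Bernoulli-$f(X_i)$ given $X_i$. In *normal regression*, $f:\Omega\to\mathbb R$ is measurable and $Y_i$ is $N(f(X_i),1)$ given $X_i$.

A *convex partition* is a finite family of disjoint nonempty open convex subsets of $\Omega$, called *cells*, that covers $\Omega$ up to a null set. A *partition prior* $\pi$ is constructed in two steps. First draw convex partitions $(\mathcal P_1,\dots,\mathcal P_T)$ from an arbitrary joint law $\lambda$. Then give the cells independent heights $W_J$ with common law $H$, and set
$$g=\sum_{t=1}^T\sum_{J\in\mathcal P_t}W_J\mathbf 1_J .$$
Cells of different partitions are regarded as distinct. We assume that $H$ has a bounded density and a finite mean $\bar w$. In binary regression we take $T=1$ and require $H$ to live on $[0,1]$.

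This class contains the priors of [7, 9], Voronoi priors [6], and trees and forests [4, 5] with axis-parallel or oblique splits. We call the prior *polytopal* if, for some fixed $k$, every cell is an intersection of at most $k$ open half-spaces. Boxes and simplices are examples.

Let $p_g(x,y)$ be the conditional density of the response under $P_g$. Our hypotheses are the usual lower bounds on prior mass:
$$\pi\{g:E_f\log(p_f/p_g)<\delta\}>0\quad\text{for every }\delta>0, \tag{KL}$$
or, for a sequence $\varepsilon_n\to0$ with $n\varepsilon_n^2\to\infty$ and all large $n$,
$$\pi\{g:E_f\log(p_f/p_g)\le\varepsilon_n^2,\ E_f\log^2(p_f/p_g)\le\varepsilon_n^2\}\ge e^{-n\varepsilon_n^2}. \tag{PM}$$
In binary regression, (KL) holds for every $f$ if $H$ has full support and $\lambda$ charges partitions of arbitrarily small mesh. This follows by approximating $f$ with continuous functions bounded away from 0 and 1.

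Write $\pi(\cdot\,|\mathcal F_n)$ for the posterior given $n$ observations. It is *consistent* for a loss $\rho$ if $\pi(\rho(g,f)>\varepsilon\,|\mathcal F_n)\to0$ almost surely for every $\varepsilon>0$. It *contracts at rate* $\delta_n$ if $\pi(\rho(g,f)>M\delta_n|\mathcal F_n)\to0$ in probability for some constant $M$.

Some conclusions improve if the partition does not refine one region much more than another. Call a prior with $T=1$ *homogeneous* if $\lambda=\sum_m\nu_m\lambda_m$, where the weights $\nu_m$ are arbitrary, $\lambda_m$ produces at most $m$ cells, and for every $\eta>0$ there are $a,c>0$ such that, for all $m$ in the mixture,
$$\lambda_m\{\text{the cells of volume}>a/m\text{ have total volume}>\eta\}\le e^{-cm}. \tag{1}$$
The priors of [7, 9] are homogeneous (Section 2.4), so the following theorem contains the main theorem of [7].

**THEOREM 1.** *In binary regression, let $\pi$ be any partition prior satisfying* (KL). *Then the posterior is consistent for the loss*
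$$\int_{\{f\ne\bar w\}}|g-f|\,d\mu .$$
*If $\pi$ is homogeneous and $\mu\{f\neq\bar w\}>0$, the posterior is $L^1$-consistent.*

When $\bar w=1/2$, twice this loss bounds the excess misclassification probability of the rule $\mathbf 1\{g>1/2\}$. A posterior draw then attains the Bayes risk asymptotically at every $f$ satisfying (KL), without exception.

**THEOREM 2.** *In binary regression, let $\pi$ be any polytopal partition prior satisfying* (PM).

(a) *If $|f-\bar w|$ is bounded away from zero, the posterior contracts in $L^2$ at rate $\varepsilon_n$.*

(b) *The same holds if $\pi$ is homogeneous and $\mu\{f\ne\bar w\}>0$.*

(c) *In all cases, it contracts at rate $\varepsilon_n\sqrt{\log(1/\varepsilon_n)}$ for the loss $\|(f-\bar w)(g-f)\|_2$.*

In normal regression we use $h(g,f)=\|\min(|g-f|,1)\|_2$, which is equivalent to the Hellinger distance.

**THEOREM 3.** *In normal regression, let $\pi$ be any partition prior, with any fixed $T$. Under* (KL) *the posterior is consistent for $h$. If $\pi$ is polytopal and* (PM) *holds, the posterior contracts for $h$ at rate $\varepsilon_n$.*

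For example, grow each tree by splitting every box with probability $1/2$, along a uniformly chosen axis and at a uniformly chosen point. The number of leaves has infinite mean. With normal heights, the posterior nevertheless contracts at rate $(\log n/n)^{\alpha/(2\alpha+d)}$ at every $\alpha$-Hölder function, $0<\alpha\le1$ (Section 2.4).

The last theorem shows that three restrictions in Theorem 1 are needed: the excluded level set, the geometric condition on cells, and the use of a single partition.

**THEOREM 4.** *Consider binary regression with $\mu$ uniform. In each case below, there is a prior of the stated form that satisfies* (KL) *and whose posterior is not $L^1$-consistent at $f$, even in probability.*

(a) *The set $\{f=1/2\}$ has positive measure, the cells are cubes, and $H$ is uniform.*

(b) *The function $f:[0,1]\to(1/4,3/4)$ is continuous and nonconstant, the cells belong to a fixed class of sets of VC dimension at most 3, and $H$ is uniform.*

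(c) *The function $f:[0,1]^d\to(0,1)$ is continuous and nonconstant, and $g=\Phi(g_1+g_2)$. Here $\Phi$ is the standard normal distribution function, and $g_1,g_2$ are step functions on a random pair of grids, with independent standard normal heights.*

Thus, for uniform $\mu$ and $H$, all partition priors satisfying (KL) are $L^1$-consistent at $f$ if and only if $f\ne1/2$ almost everywhere.

### 1.3. *Relation to other work.*

The closest results are those of [7–9], where the special role of the prior mean was discovered. The proof in [7] finds the exponential order of the predictive probability by subadditivity. It uses the independence of the split points and the fact that one point disconnects an interval. Neither property is available here.

Rates for Bayesian trees and forests were obtained by Ročková and van der Pas [19], Ročková and Saha [18], and Jeong and Ročková [15]. Heo and Jeong [14] recently treated rotated trees. These proofs use a sieve and a tail bound on the size of the trees. In [18] the splitting probabilities of [5] are changed in order to obtain a tail of order $e^{-cm\log m}$. Han's general theory of hierarchical priors [13] also assumes a complexity penalty. Theorems 2 and 3 assume none.

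Prior mass alone is known to suffice when the likelihood is raised to a power less than one [3, 23]. Our results concern the ordinary posterior. The fact that diffuse priors on coefficients penalize moderately large models automatically is the Bayesian "Occam's razor"; see [12] for its use in proving rates. Lemma 2 below is an instance. It gives no control over cells that contain few observations.

Two further ideas are borrowed. Weighting a union bound by description lengths is standard in minimum complexity estimation [1]. Lemma 5 adapts the Kleitman–Winston method for counting independent sets in graphs [17, 20].

### 1.4. *Overfitting and the geometry of cells.*

Call a cell *large* if its expected number of observations exceeds a suitable constant, and call the union of the other cells the *dust*. A prior draw with many large cells is unlikely to have all their heights near $f$. On the dust the heights average out, so the responses there follow, on average, the prior predictive law. Either defect can be detected by a linear statistic, provided that we know approximately where the large cells are.

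The difficulty is the cost of searching for these cells. Under (KL) alone we must allow $m=\delta n$ of them, and the customary entropy bound $m\log n$ is then too large. Nor can the cells be described separately: for $d\ge2$ there are far more than $m$ essentially different convex sets of volume $1/m$. But long thin cells with different directions tend to cross, so a few known cells exclude most candidates for the others. Section 4 uses this to reduce the cost of locating a cell to a constant.

### 1.5. *Scope.*

The dimension $d$, the number $T$ and the law $H$ are fixed, the design is random, and the normal variance is known. Several of the papers cited above allow fixed designs, growing dimension or unknown variance, which we do not treat. For cells with unboundedly many facets we prove consistency, but we do not determine the optimal rate.

## 2. Preliminaries.

### 2.1. *Posteriors and tests.*

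Unless stated otherwise, $C,c$ are positive constants depending only on $d,b,H,T$ and, for polytopal priors, $k$. The letter $g$ denotes a function together with the partitions and heights that define it. Put
$$Z_n=\int\prod_{i=1}^n\frac{p_g}{p_f}(X_i,Y_i)\,d\pi(g).$$
We use two standard facts. Under (KL), for each $\delta>0$, almost surely $Z_n\ge e^{-\delta n}$ for all large $n$ [2, 21]. Under (PM), $P_f\{Z_n<e^{-3n\varepsilon_n^2}\}\le1/(n\varepsilon_n^2)$ for large $n$ ([11], Lemma 8.1).

For any test $\varphi$, set $\mathcal A$ of parameters and $K>0$, Bayes' formula and Fubini's theorem give
$$E_f[\pi(\mathcal A|\mathcal F_n);\,Z_n\ge e^{-K}]\le E_f\varphi+e^K\int_{\mathcal A}E_g(1-\varphi)\,d\pi(g). \tag{2}$$

### 2.2. *Two statistics.*

To treat both models together, we define statistics $u_1,u_2$ with values in $[-1,1]$ and a weight $\gamma:\Omega\to[0,1]$. Let $\chi_g(x)$ and $\beta_g(x)$ be the conditional means of $u_1$ and $u_2$ given $X=x$ under $P_g$.

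In binary regression, take
$$u_1=y-f(x),\qquad u_2=\operatorname{sign}(\bar w-f(x))\,u_1,\qquad\gamma=|\bar w-f|.$$
Then $\chi_g=g-f$. If a function $g$ has values outside $[0,1]$, we define $\chi_g$ by first truncating $g$ to $[0,1]$.

In normal regression, let $\xi$ be standard normal and take
$$u_1=\mathbf 1\{y>f(x)\}-\tfrac12,\qquad u_2=\mathbf 1\{|y-f(x)|>1\}-P\{|\xi|>1\}.$$
Then $\chi_g=\Phi(g-f)-1/2$ and $\beta_g=\beta_*(g-f)$, where $\beta_*(z)=P\{|z+\xi|>1\}-P\{|\xi|>1\}$. The function $\beta_*$ vanishes at 0 and increases strictly with $|z|$. Since $H$ has a bounded density,
$$\beta_0:=\inf_z\int\beta_*(w+z)\,dH(w)>0 .$$
Set $\gamma\equiv\beta_0/T$.

In both models $\chi_f=\beta_f=0$ and
$$|\chi_g-\chi_{g'}|\le|g-g'|,\qquad|\chi_g|\ge\tfrac13\min(|g-f|,1), \tag{3}$$
the second inequality holding for $g$ in the model.

### 2.3. *Reduction to one inequality.*

Fix $n\ge2$, $\tau\in(0,1/3]$ and $L\ge2$. For a cell $J$ put $N_J=n|J|$. Call $J$ *large* if $N_J\ge L\kappa$, and *small* otherwise. The *dust* $R$ is the union of the small cells of all $T$ partitions. Here $\kappa\ge1$, and an error term $\sigma$, are defined in one of two ways:
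$$\begin{array}{lll}\text{convex case:}&\kappa=\tau^{-d},&\sigma=\tau;\\ \text{polytopal case:}&\kappa=\log(1/\tau),&\sigma=\tau|R|.\end{array}$$
The first choice is available for every partition prior, and the second for polytopal priors. Define the *discrepancy*
$$D=\int_{\Omega\setminus R}\chi_g^2\,d\mu+\int_R\gamma^2\,d\mu .$$
In binary regression,
$$\|\gamma(g-f)\|_2^2\le D\quad\text{and}\quad\|g-f\|_2^2\le D+\mu(R). \tag{4}$$
In normal regression, $\gamma$ is a positive constant, so (3) gives
$$h(g,f)^2\le CD. \tag{5}$$

**PROPOSITION 1.** *There are constants $L$ and $A$, depending only on $d,b,H,T$ and, in the polytopal case, $k$, such that for all $\lambda,f,n,\tau$ and $K>0$,*
$$E_f\big[\pi\big(D>A(\kappa K/n+\sigma)\,\big|\,\mathcal F_n\big);\ Z_n\ge e^{-K}\big]\le5e^{-K}. \tag{6}$$

The proof occupies Sections 3–5. We first deduce the positive theorems.

**PROOF OF THEOREMS 1–3.** For consistency we use the convex case with $K=\delta n$. For rates we use the polytopal case with $K=3n\varepsilon_n^2$. Call sets $\mathcal A_n$ *negligible* if the left side of (2) is $O(e^{-K})$ for $\mathcal A=\mathcal A_n$. Under (KL), Markov's inequality and the Borel–Cantelli lemma show that their posterior mass is almost surely at most $e^{-\delta n/2}$ for large $n$. Under (PM), it tends to zero in probability. By (6),
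$$D\le A(\kappa K/n+\sigma) \tag{7}$$
outside negligible sets.

In the convex case, the right side of (7) can be made arbitrarily small by choosing first $\tau$ and then $\delta$. With (5), this proves consistency in Theorem 3. It also proves the first assertion of Theorem 1, because (4) gives, for every $t>0$,
$$\int_{\{\gamma>0\}}|g-f|\,d\mu\le\mu\{0<\gamma<t\}+\sqrt D/t .$$

In the polytopal case, $\tau=\varepsilon_n^2$ gives Theorem 2(c). If $\gamma\ge\gamma_0>0$, then $\sigma\le\tau bD/\gamma_0^2$. Fixing $\tau\le\gamma_0^2/(2Ab)$ turns (7) into $D\le2A\kappa K/n$. By (4) and (5), this proves Theorem 2(a) and the rate in Theorem 3.

It remains to treat homogeneous priors. Choose $t>0$ so that $G=\{\gamma\ge t\}$ has positive measure, and apply (1) with $\eta=\mu(G)/(2b)$. Except with $\lambda_m$-probability $e^{-cm}$, the cells of volume at most $a/m$ cover half of $G$ in $\mu$-measure. Fix such a partition. For these cells, the variables $\int_{J\cap G}(W_J-f)^2d\mu$ are independent and lie in $[0,\mu(J)]$. Their means sum to at least $2\eta_0$, where $\eta_0=\operatorname{Var}(W_J)\mu(G)/4$, and $\sum\mu(J)^2\le ab/m$.

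By Hoeffding's inequality, there is therefore $c_0>0$ such that the event
$$\int_G(g-f)^2d\mu\le\eta_0 \tag{8}$$
has prior probability at most $2e^{-c_0m}$ given $m$. The set of $g$ that satisfy (8) and have more than $2K/c_0$ cells thus has prior mass at most $2e^{-2K}$. It is negligible, by (2) with $\varphi=0$.

If $\tau$ is small, and $K/n$ is small depending on $\tau$, then (7) and (4) imply (8). So outside negligible sets there are at most $2K/c_0$ cells, and hence $|R|\le2L\kappa K/(c_0n)$. By (4) and (7),
$$\|g-f\|_2^2\le(A+2bL/c_0)\,\kappa K/n+A\sigma .$$
In the convex case this bound can be made arbitrarily small. In the polytopal case $\sigma\le|R|$, so it is $O(\varepsilon_n^2)$. This completes Theorem 1 and proves Theorem 2(b). □

### 2.4. *The examples.*

Regular grids satisfy (1) with $a=1$. For the priors of [7], $\lambda_m$ uses $m-1$ independent uniform split points. Let $\eta\le1$ and $a=40/\eta$; we may assume $m>a$. Divide $(0,1)$ into $\lceil4m/a\rceil\le5m/a$ equal intervals. On the event in (1), some union of these intervals has length at least $\eta/2$ and contains no split point. This has probability at most $2^{5m/a}(1-\eta/2)^{m-1}\le e^{-\eta m/8}$.

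For the trees described after Theorem 3, consider a full tree of depth $dj$ whose levels cycle through the axes. Require each split to lie within relative distance $1/(2j)$ of the midpoint. Such a tree has $m=2^{dj}$ cells, with sides at most $e2^{-j}$, and the event has probability at least $(4dj)^{-m}$. Let the other trees consist of one cell each.

Now let $f$ be $\alpha$-Hölder and put $\varepsilon=m^{-\alpha/d}$. With conditional probability at least $(c\varepsilon)^{m+T}$, the heights give $\|g-f\|_\infty\le C\varepsilon$, with constants depending on $f$. Taking $m$ of order $(n/\log n)^{d/(2\alpha+d)}$ verifies (PM) at a constant multiple of the stated rate.

## 3. Large cells and dust.

In this section the partitions are fixed, and probabilities refer to the heights. Put
$$S=\sum_{J\text{ large}}(\kappa+\log N_J),\qquad\Gamma=\int_R\gamma^2d\mu,\qquad I=\int_R\gamma\beta_g\,d\mu .$$
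The quantity $S$ will measure the cost of describing the large cells. The first lemma shows that a high cost is almost always accompanied by a much higher discrepancy.

**LEMMA 2.** *For every $M\ge1$ there is $L\ge2$, depending only on $M,b,H,T$, such that for every $K>0$, with probability at least $1-e^{-2K}$,*
$$S\le nD/M+16T\kappa K. \tag{9}$$

**PROOF.** We may assume $S>16T\kappa K$. Choose a partition whose large cells contribute at least $S/T$ to $S$, and condition on the heights in the other partitions. Sums and products below run over the large cells of the chosen partition. Put
$$x_J=N_J/\kappa\ge L,\qquad S'=\sum(2+\log x_J).$$
Since $\kappa\ge1$, we have $(\kappa+\log N_J)/\kappa\le2+\log x_J$. Hence $S'\ge S/(T\kappa)>16K$.

The variables
$$V_J=\frac1{\mu(J)}\int_J\min(|g-f|,1)^2\,d\mu$$
are independent. If two values $w,w'$ of $W_J$ both give $V_J\le z^2$, then $\min(|w-w'|,1)\le2z$ by the triangle inequality. As $H$ has a bounded density, $P\{V_J\le z^2\}\le Cz$ for all $z>0$. Integration gives $Ee^{-yV_J}\le Cy^{-1/2}$ for $y>0$.

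Also $\sum N_JV_J\le CnD$. In binary regression this holds because the large cells are disjoint from $R$, and in normal regression it follows from (5). So $nD<MS$ implies $\sum x_JV_J\le M'S'$, where $M'=CMT$. With $\theta=1/(8M')$, Markov's inequality gives
$$P\{nD<MS\}\le e^{S'/8}\prod C(\theta x_J)^{-1/2}=e^{-S'/8}\prod C(e/\theta)^{1/2}x_J^{-1/4}.$$
For large $L$, every factor in the last product is at most 1. The probability is then at most $e^{-2K}$. □

**LEMMA 3.** *For every $K>0$, with probability at least $1-e^{-2K}$,*
$$I\ge\Gamma-\tfrac14\max(\Gamma,\ 64bL\kappa K/n). \tag{10}$$

**PROOF.** If $\Gamma=0$, then $I=0$, so assume $\Gamma>0$. Choose a partition whose small cells have a union $R'$ with $\mu(R')\ge\mu(R)/T$. Condition on the heights in the other partitions, and put $I'=\int_{R'}\gamma\beta_g\,d\mu$.

In binary regression, $I=I'$ and $EI'=\Gamma$. In normal regression, $\beta_g\ge0$, so $I\ge I'$, and $EI'\ge\gamma\beta_0\mu(R')\ge\Gamma$. In both models, $I'$ is a sum of independent terms, one for each small cell $J$ of the chosen partition. The term for $J$ is bounded in absolute value by $b_J=\int_J\gamma\,d\mu$, and
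$$\sum b_J^2\le\sum\mu(J)\int_J\gamma^2d\mu\le bL\kappa\Gamma/n .$$
Hoeffding's inequality gives $P\{I'<\Gamma-y\}\le\exp\{-ny^2/(2bL\kappa\Gamma)\}$. The number $y$ subtracted in (10) satisfies $y^2\ge4bL\kappa K\Gamma/n$. □

## 4. The entropy of convex partitions.

### 4.1. *Packings of ellipsoids.*

We shall locate each cell by an ellipsoid inside it. The following discretization is proved in the Appendix.

**LEMMA 4.** *There are $c_1>0$, $C_0\ge1$ and $\zeta\in(0,1]$, depending only on $d$, with the following property. For each $v\in(0,1]$ there is a finite family $\mathcal E_v$ of open ellipsoids in $\Omega$, all of volume $c_1v$, such that:*

(a) *every open convex subset of $\Omega$ of volume at least $v$ contains a member of $\mathcal E_v$;*

(b) *for $E\in\mathcal E_v$ and $0<t\le1$, at most $C_0t^{-1/\zeta}$ members $E'$ satisfy $|E\cap E'|\ge t|E|$.*

A *packing* of a measurable set $U\subset\Omega$ is a family of pairwise disjoint members of $\mathcal E_v$ contained in $U$. The bound in the next lemma does not involve the cardinality of $\mathcal E_v$.

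**LEMMA 5.** *For all $v$, $U$ and $\tau\in(0,1/3]$, there is a probability distribution on the packings of $U$ that gives each packing with $m$ members probability at least*
$$\exp\{-C(\tau|U|/v+m\log(1/\tau))\}. \tag{11}$$

**PROOF.** Put $V=|U|/(c_1v)$, which we may assume positive. Consider any $N$ members of $\mathcal E_v$ contained in $U$, and suppose that $\Delta=N/V\ge2C_0$. We claim that one of them meets at least $c\Delta^{1+\zeta}$ of them, counting itself.

By the Cauchy–Schwarz inequality,
$$\sum_{E,E'}|E\cap E'|=\int_U\Big(\sum_E\mathbf 1_E\Big)^2\ge\frac{(Nc_1v)^2}{|U|}=N\Delta c_1v .$$
So some $E$ satisfies $\sum_{E'}|E\cap E'|/|E|\ge\Delta$. Take $t=(2C_0/\Delta)^\zeta$. By Lemma 4(b), the terms of size at least $t$ contribute at most $\Delta/2$ to this sum. There must therefore be at least $\Delta/(2t)$ nonzero terms, which proves the claim.

Now set
$$\Delta_0=2C_0\tau^{-2/\zeta},\qquad\Delta(x)=\max(x/V,\Delta_0).$$
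Generate a random packing as follows. Start with all members of $\mathcal E_v$ inside $U$ as candidates. When $N$ candidates remain, select one that meets the largest number of candidates, breaking ties by a fixed order. Accept it with probability $\Delta(N)^{-2}\le1/4$. If it is accepted, add it to the packing and delete all candidates that meet it, including itself. Otherwise delete it alone. Stop when no candidate remains.

A prescribed packing is produced if each selected candidate is accepted exactly when it belongs to that packing. Indeed, by disjointness, accepting one member never deletes another. Call minus the logarithm of the probability of a decision its *cost*. The decisions along this path are of three kinds.

1. An acceptance with $\Delta(N)=\Delta_0$ costs $2\log\Delta_0\le C\log(1/\tau)$. There are at most $m$ of these.
2. An acceptance with $\Delta(N)>\Delta_0$ costs $2\log\Delta(N)$. By the claim, it deletes at least $c\Delta(N)^{1+\zeta}$ candidates.
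3. A rejection costs at most $2\Delta(N)^{-2}$ and deletes one candidate.

For the last two kinds, the cost per deleted candidate is at most $C\Delta(N)^{-1-\zeta/2}$. Since $\Delta(x)$ is nondecreasing, such a step from $N$ to $N'$ candidates costs at most $C\int_{N'}^N\Delta(x)^{-1-\zeta/2}dx$. The total cost of these steps is therefore at most
$$C\int_0^\infty\Delta(x)^{-1-\zeta/2}dx=C(1+2/\zeta)V\Delta_0^{-\zeta/2}\le C'\tau V .$$
This proves (11). □

### 4.2. *Sketches.*

A *sketch* is a pair $s=(B_s,g_s)$, consisting of a measurable set $B_s\subset\Omega$ and a measurable real function $g_s$ on it. It is meant to record the large cells and their heights, while ignoring the internal structure of the dust. Put
$$\Lambda=S+\sum_{J\text{ large}}\log(1+|W_J|)+n\sigma .$$

**PROPOSITION 6.** *For each $n$ and $\tau$, in either the convex or the polytopal case, there is a probability distribution $p$ on a countable set of sketches with the following property. Every $g$ has a sketch $s$ such that $B_s\cap R=\varnothing$ and*
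$$\log\frac1{p(s)}+n\,\mu\big(\Omega\setminus(R\cup B_s)\big)+n\int_{B_s}|g-g_s|\,d\mu\le C_1\Lambda. \tag{12}$$
*The constant $C_1$ depends only on $d,b,T$ and, in the polytopal case, $k$. In particular, it does not depend on $L\geq2$.*

**PROOF.** It suffices to prove (12) with Lebesgue measure in place of $\mu$. Suppose first that $T=1$. A large cell has *scale* $j$ if $2^j\le N_J<2^{j+1}$; thus $1\le j\le\log_2n$. Let $m_j$ be the number of large cells of scale $j$, and put $m=\sum m_j$ and $v_j=2^j/n$. In each large cell $J$ of scale $j$, choose $E_J\in\mathcal E_{v_j}$.

*Approximating one cell.* For each $E\in\mathcal E_{v_j}$, fix affine coordinates in which $E$ is the unit ball. In these coordinates, a cell $J\supset E$ of scale $j$ has volume at most $C$. For $x\in J$, the convex hull of $x$ and $E$ has volume at least $c\|x\|$. So $J$ lies in a ball about the origin whose radius depends only on $d$.

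Let $\mathcal G$ be the part of $q^{-1}\mathbb Z^d$ in this ball, where $q=\lceil1/\tau\rceil$ in the convex case and $q=2^j$ in the polytopal case. Each subset of $\mathcal G$ determines a *piece*, namely the union of the closed grid cubes with all vertices in the subset. In the convex case we list the pieces determined by all subsets. In the polytopal case we use only subsets cut out by at most $k$ open half-spaces. By Sauer's lemma, there are at most $(\#\mathcal G+1)^{k(d+1)}$ of these. In both cases the list has at most $e^{C(\kappa+j)}$ entries.

The subset $J\cap\mathcal G$ determines a listed piece $J'$, and $J'\subset J$ by convexity. Put $\eta=2\sqrt d/q$. If $\eta<1$ and $x\in J$, then $J$ contains the open ball of radius $\eta$ about $(1-\eta)x$. Hence $(1-\eta)J\subset J'$. It follows that $|J\setminus J'|\le d\eta|J|$, which is also trivially true when $\eta\ge1$. Summing over large cells, in either case,
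$$r:=\sum|J\setminus J'|\le C(m/n+\sigma). \tag{13}$$

*The distribution $p$.* Generate a random sketch by running through $j=\lfloor\log_2n\rfloor,\dots,1$. Let $U_j$ be the part of $\Omega$ not covered by pieces chosen at earlier stages. Draw a packing of $U_j$ from Lemma 5, with $v=v_j$. For each of its ellipsoids, draw a piece uniformly from the corresponding list. Give this piece the height $i2^{-j}$, $i\in\mathbb Z$, with probability proportional to $(1+|i|)^{-2}$. At the end, let $B_s$ be the part of $\Omega$ covered by the pieces, and let $g_s$ be the sum of their indicators multiplied by their heights.

*The sketch of $g$.* Consider the run that chooses exactly the ellipsoids $E_J$, the pieces $J'$ and the heights $2^{-j}\lfloor2^jW_J\rfloor$. This run is possible, because the pieces lie in their cells and so every cell of scale $j$ lies in $U_j$. The resulting $B_s$ is disjoint from $R$. The second term of (12) equals $nr$, and the third is at most $2m$. Both are at most $C\Lambda$. The choices of pieces and heights cost at most $C\Lambda$ as well.

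It remains to bound the cost of the packings. Along this run,
$$n|U_j|\le n|R|+nr+\sum_{i\le j}2^{i+1}m_i .$$
Dividing by $2^j$ and summing over $j\geq1$ gives
$$\sum_j|U_j|/v_j\le n|R|+nr+4m .$$
By (11), the packings cost at most
$$C\big(\tau n|R|+\tau nr+m\log(1/\tau)\big).$$
This is at most $C\Lambda$, by (13) and the inequalities $\tau|R|\le\sigma$ and $\log(1/\tau)\le\kappa$.

For general $T$, draw $T$ sketches independently, intersect their sets and add their functions. The dust of each partition is contained in $R$. So (12) follows on adding the $T$ individual bounds. □

The next statement is not needed below, but it isolates the geometric content of the proposition.

**COROLLARY 7.** *For $0<\delta\le1$, the $[0,1]$-valued step functions on convex partitions with at most $m$ cells can be covered by $\exp(C_dm\delta^{-d})$ balls of radius $\delta$ in $L^1(\Omega)$.*

**PROOF.** Use the convex case with $\mu$ uniform, $L=2$ and $n=\lceil m\tau^{-d-1}\rceil$. Then $|R|\le2\tau$. Since $\log N_J\le\tau N_J+\log(1/\tau)$, we have $\Lambda\le C\tau n$. Extend $g_s$ by zero outside $B_s$. By (12), each function is within $C\tau$ of some $g_s$ with $p(s)\ge e^{-C\tau n}$. There are at most $e^{C\tau n}$ such sketches. Take $\tau=c\delta$. □

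## 5. Proof of the inequality (6).

### 5.1. *The test.*

**LEMMA 8.** *There is a constant $A_0$, depending only on $C_1$, with the following property. For each $K>0$ there is a test $\varphi$ such that $E_f\varphi\le e^{-2K}$, and such that $E_g(1-\varphi)\le e^{-2K}$ whenever*
$$nD\ge A_0(\Lambda+K)\quad\text{and}\quad I\ge\Gamma-D/4. \tag{14}$$

**PROOF.** For each sketch $s$ define
$$\psi_s(x,y)=\begin{cases}\chi_{g_s}(x)\,u_1(x,y),&x\in B_s,\\ \gamma(x)\,u_2(x,y),&x\notin B_s,\end{cases}\qquad D_s=\int_{B_s}\chi_{g_s}^2d\mu+\int_{\Omega\setminus B_s}\gamma^2d\mu .$$
Then $|\psi_s|\le1$ and $E_f\psi_s=0$. Under $P_f$ and under every $P_g$, the second moment of $\psi_s$ is at most $D_s$. By Bernstein's inequality, the probability that $\sum_i\psi_s(X_i,Y_i)$ deviates from its mean by $nD_s/4$ or more, in a given direction, is at most $e^{-nD_s/40}$.

Call $s$ *admissible* if $nD_s\ge40(\log(1/p(s))+2K)$. Let $\varphi$ reject if $\sum_i\psi_s(X_i,Y_i)\ge nD_s/4$ for some admissible $s$. Then
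$$E_f\varphi\le\sum_sp(s)e^{-2K}=e^{-2K}.$$

Now let $g$ satisfy (14), and let $s$ be its sketch from Proposition 6. On $B_s$, inequality (3) gives
$$|\chi_{g_s}^2-\chi_g^2|\le2|g-g_s|,\qquad\chi_{g_s}\chi_g\ge\chi_g^2-|g-g_s|.$$
On $\Omega\setminus(R\cup B_s)$, the functions $\chi_g^2$, $\gamma^2$ and $\gamma\beta_g$ are bounded by 1 in absolute value. Hence (12) yields
$$|D_s-D|\le2C_1\Lambda/n,\qquad E_g\psi_s\ge D-\Gamma+I-2C_1\Lambda/n .$$
If $A_0\ge16C_1$, the error term is at most $D/8$. Then $7D/8\le D_s\le9D/8$ and $E_g\psi_s\ge5D/8\ge D_s/2$. If also $A_0\ge100(C_1+1)$, then $s$ is admissible by (12) and (14). Bernstein's bound now gives $E_g(1-\varphi)\le e^{-nD_s/40}\le e^{-2K}$. □

### 5.2. *Proof of Proposition* 1.

Condition on the partitions. There are at most $S$ large cells, and $H$ has a finite mean. Markov's inequality, applied to $\prod(1+|W_J|)$ over the large cells, shows that with probability at least $1-e^{-2K}$,
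$$\Lambda\le C_2S+2K+n\sigma. \tag{15}$$
Here $C_2\geq1$ depends only on $H$. Neither $A_0$ nor $C_2$ depends on $L$. We may therefore put $M=2A_0C_2$, take $L$ from Lemma 2, and then set
$$A=\max\{64bL,\ 2A_0(16TC_2+3)\}.$$

Inequalities (9), (10) and (15) hold together outside a set of prior mass at most $3e^{-2K}$. Suppose that they hold and that $nD>A(\kappa K+n\sigma)$. Both entries of the maximum in (10) are then at most $D$, so $I\ge\Gamma-D/4$. By (9) and (15),
$$\Lambda+K\le\frac{nD}{2A_0}+(16TC_2+3)\kappa K+n\sigma\le\frac{nD}{A_0}.$$
Thus (14) holds. Applying (2) with the test of Lemma 8 bounds the left side of (6) by
$$e^{-2K}+e^K(3e^{-2K}+e^{-2K})\le5e^{-K}.\qquad\square$$

## 6. Priors that overfit.

In this section $\mu$ is uniform, the responses are binary, and constants may depend on $f$. Each construction lets fine random structure imitate Bernoulli noise, in the spirit of the examples in [2, 9].

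### 6.1. *A mixing lemma.*

**LEMMA 9.** *Let $\pi_1,\pi_2,\dots$ be priors, and let $Z_n^i$ be the quantity $Z_n$ for $\pi_i$. Suppose that there are $n_i\to\infty$ and $c>0$ such that, as $i\to\infty$:*

(i) *$P_f\{Z^i_{n_i}\ge e^{-\delta n_i}\}\to1$ for every $\delta>0$;*

(ii) *$Z^l_{n_i}/Z^i_{n_i}\to0$ in probability for every fixed $l$;*

(iii) *$\pi_i\{\|g-f\|_1\le c\}\le e^{-n_i}$ eventually.*

*Then for some $i_1<i_2<\cdots$, the posterior of $\sum_{j\geq1}2^{-j}\pi_{i_j}$ gives the ball $\{\|g-f\|_1\le c\}$ a mass that tends to zero in probability along $n=n_{i_j}$.*

*Condition* (ii) *follows from* (i) *if each $\pi_l$ is carried by the step functions on a single finite partition and $f$ is not a.e. equal to such a step function.*

**PROOF.** Choose $i_j$ inductively so that (iii) holds, $n=n_{i_j}$ increases with $j$, and $2^je^{-n/2}\le1/j$. Require also that, with probability at least $1-1/j$,
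$$Z_n^{i_j}\ge e^{-n/2}\quad\text{and}\quad2^j\sum_{l<j}Z_n^{i_l}\le Z_n^{i_j}/j .$$
On this event the components $l<j$ have posterior mass at most $1/j$. The other components give the ball prior mass at most $e^{-n}$. By Fubini's theorem, their expected contribution to its posterior mass on this event is at most $2^je^{n/2}e^{-n}\le1/j$. So the expected posterior mass of the ball is at most $3/j$.

For the last assertion, maximize the likelihood cell by cell. By the law of large numbers and the strict concavity of the binary entropy function, $\limsup n^{-1}\log Z_n^l$ is almost surely bounded by a negative constant. □

For uniform heights, $E|W_J-z|\ge1/4$ for every $z$. Suppose that cells of volume at most $1/N$ cover a set of measure at least $r$. Then Hoeffding's inequality gives, conditionally on the partition,
$$P\{\|g-f\|_1\le r/8\}\le e^{-r^2N/32}. \tag{16}$$
In each construction below, $\pi_i$ charges a partition whose mesh tends to zero with $i$. The final mixture therefore satisfies (KL).

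### 6.2. *Proof of Theorem* 4(a).

Let $F=\{f=1/2\}$, and consider the grid of side $1/q_i$, where $q_i$ is the $i$th prime. Choose unions $F_i$ of grid cubes with $|F_i\triangle F|\to0$. Let $\tilde f_i$ equal $1/2$ on $F_i$, and the average of $f$ on each other grid cube. Then $\tilde f_i\to f$ in $L^1$. Put $f_i=\eta_i+(1-2\eta_i)\tilde f_i$, where $\eta_i\to0$ so slowly that
$$E_f\log(p_f/p_{f_i})\le-\log(1-2\eta_i)+\|\tilde f_i-f\|_1/\eta_i\to0. \tag{17}$$
Choose $n_i$ so that $q_i^d\log(1/\eta_i)=o(n_i)$. Subdivide $F_i$ along a finer grid, whose side is a power of $1/q_i$ and whose cubes have volume at most $n_i^{-3}$. Let $\pi_i$ put uniform heights on the resulting partition. Condition (iii) follows from (16).

With probability tending to one, no two of the first $n_i$ covariates share a fine cube. Integrating the heights in $F_i$ then gives a factor $1/2$ for each observation there. Restrict the other heights to lie within $\eta_i^2$ of $f_i$. This gives
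$$Z^i_{n_i}\ge\eta_i^{2q_i^d}(1-\eta_i)^{n_i}\prod_{l\le n_i}\frac{p_{f_i}}{p_f}(X_l,Y_l).$$
The sum $\sum_l\log(p_f/p_{f_i})(X_l,Y_l)$ has mean $o(n_i)$ by (17), and its negative part has mean at most 1. Markov's inequality now gives (i).

Suppose that $f$ is not a.e. constant. For two grids with coprime numbers of divisions, any two cubes of the first that share a facet overlap a common cube of the second. So $f$ is a step function on at most one of the fine grids. Discarding that index gives (ii).

If $f=1/2$ a.e., take $F_i=\Omega$. Then $Z^i_{n_i}=1$ with probability tending to one. For fixed $l$, the limiting cell frequencies show that the laws $\int P_g\,d\pi_l$ and $P_f$ of the data stream are mutually singular. Hence $Z_n^l\to0$ almost surely, and (ii) holds again. □

### 6.3. *Proof of Theorem* 4(b).

A *combinatorial line* in $\{1,\dots,q\}^\ell$ is a set of $q$ points obtained by letting a nonempty set of coordinates run together through $1,\dots,q$ while the others stay fixed. Two points lie on at most one such line. The density Hales–Jewett theorem [10] provides, for each $q$, an $\ell=\ell(q)\ge1$ such that every subset of density at least $1/q$ contains a line.

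Let $[0,1)$ be the *atom* of level 0, and put $q_i=(i+1)^2$. Divide each atom of level $i-1$ into equal half-open intervals indexed by $\{1,\dots,q_i\}^{\ell(q_i)}$. These are the atoms of level $i$. A *line of level $i$* is a union of atoms of level $i$ that have a common parent and form a combinatorial line. Let $\mathcal C$ consist of all atoms and all lines.

We first check that $\mathcal C$ shatters no set of four points. Let $i$ be the first level at which the four points do not share an atom, and choose two of them, $x$ and $y$, in different atoms of that level. A member of $\mathcal C$ that contains $x$ and $y$ either has level less than $i$, and then contains all four points, or is the unique line of level $i$ through their atoms. So at most two traces contain $\{x,y\}$, whereas shattering requires four.

Let $N_i$ be the number of atoms of level $i$, and put $n_i=N_i/(i+1)$. To draw from $\pi_i$, mark each of these atoms independently with probability $1/2$. Within each parent, remove disjoint lines of marked atoms, in a fixed order, until no such line remains. The cells are the removed lines and all remaining atoms, and the heights are uniform. At most $2N_i/q_i=o(n_i)$ cells consist of marked atoms.

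The unmarked atoms cover measure at least $1/4$, except with probability $e^{-N_i/8}$. Since $N_i/n_i\to\infty$, (16) gives (iii).

To prove (i), put $f^+=2f-1/2$. This function is continuous, with values in a compact subset of $(0,1)$. Fix a small $\delta>0$. Restrict the height of each marked cell to lie within $\delta$ of the value of $f^+$ at the midpoint of its parent. For large $i$, an observation in such a cell then has likelihood at least $(1-C\delta)p_{f^+}$. Averaging over the marks and the unmarked heights gives
$$Z^i_{n_i}\ge(2\delta)^{2N_i/q_i}(1-C\delta)^{n_i}\prod_{\text{atoms}}\frac{\frac12\prod p_{f^+}+\frac12\int_0^1\prod p_w\,dw}{\prod p_f},$$
where the inner products run over the observations in an atom.

An atom with at most one observation contributes exactly 1, because $\frac12p_{f^+}+\frac14=p_f$. An atom with $m\ge2$ observations contributes at least $\frac12(m+1)^{-1}2^{-m}\ge8^{-m}$. The expected number of observations that share an atom with another is at most $n_i^2/N_i=o(n_i)$. Since $\delta$ is arbitrary, (i) follows. Finally, $f$ is not a step function on the atoms of any level, so (ii) holds. □

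### 6.4. *Proof of Theorem* 4(c).

Let $n_i=i^{d+1}$. Under $\pi_i$, let $g_1$ use the grid of side $1/i$ and $g_2$ the grid of side $n_i^{-3}$. With probability tending to one, the first $n_i$ covariates lie in distinct cells of $g_2$. Integrating the heights of $g_2$ then replaces each success probability by $\Phi(g_1/\sqrt2)$.

Restrict each height of $g_1$ to lie within $\delta$ of a value of $\sqrt2\,\Phi^{-1}(f)$ on its cell. For large $i$ this gives
$$Z^i_{n_i}\ge(c\delta)^{i^d}(1-C\delta)^{n_i},$$
which proves (i). Condition (ii) follows because $f$ is not a step function on any grid.

For standard normal $\xi$, the mean $E|\Phi(w+\xi)-f(x)|$ is bounded away from zero uniformly in $w$ and $x$. Conditioning on $g_1$ and applying Hoeffding's inequality, as in (16), proves (iii). □

## APPENDIX: PROOF OF LEMMA 4

Let $\mathbb B$ be the open unit ball. For an ellipsoid $F$, write $F/2$ for its image under contraction by $1/2$ about its center. Call $F$ and $F'$ *close* if $F/2\subset F'$ and $F'/2\subset F$. Call a family *separated* if no two of its members are close. These notions are affinely invariant.

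We first show that, for $r\ge1$, a separated family of ellipsoids of volume $|\mathbb B|$ contained in $r\mathbb B$ has at most
$$(Cr^d)^{d+d^2} \tag{A.1}$$
members. Write each member as $z+Q\mathbb B$, with $Q$ symmetric and positive definite. Then $\|z\|,\|Q\|\le r$ and $\det Q=1$. So every eigenvalue of $Q$ is at least $\rho=r^{1-d}$.

Suppose that two members have $\|z-z'\|\le\rho/4$ and $\|Q-Q'\|\le\rho/4$. For $x\in\mathbb B$,
$$\|(Q')^{-1}(z+Qx/2-z')\|\le\tfrac12+\rho^{-1}(\rho/4+\rho/8)<1 .$$
The same holds with the roles exchanged, so the two members are close. The pigeonhole principle in $\mathbb R^{d+d^2}$ now gives (A.1).

After rescaling, (A.1) shows that separated families of ellipsoids of volume $d^{-d}v$ in $\Omega$ have bounded size. Take a maximal such family $\mathcal N$, and put $\mathcal E_v=\{F/2:F\in\mathcal N\}$. Thus $c_1=(2d)^{-d}$.

By John's theorem [16], a bounded open convex set contains an open ellipsoid with at least $d^{-d}$ times its volume. An open convex subset of $\Omega$ of volume at least $v$ therefore contains an ellipsoid of volume $d^{-d}v$. By maximality, this ellipsoid is close to some $F\in\mathcal N$, and so contains $F/2$. This proves (a).

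For (b), let $E=F/2$ and $E'=F'/2$ satisfy $|E\cap E'|\ge t|E|$. Use affine coordinates in which $F=\mathbb B$. Then $|F'|=|\mathbb B|$ and $|F'\cap\mathbb B|\ge2^{-d}t|\mathbb B|$. Let $a$ be the longest semi-axis of $F'$. The projection of $F'$ along this axis has $(d-1)$-dimensional volume $C/a$, and every chord of $\mathbb B$ has length at most 2. Hence $|F'\cap\mathbb B|\le C/a$, and so $a\le C/t$.

Since $F'$ meets $\mathbb B$, it lies in $(1+2a)\mathbb B\subset(C/t)\mathbb B$. Now (A.1) gives (b), with $1/\zeta=d^2+d^3$. □
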